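\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\Maslov}{\mathrm{Maslov}(\varphi)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Counting Eigenvalues without the Maslov Box]{Counting Eigenvalues of Skew-Gradient Traveling Waves without the Maslov Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

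\begin{abstract}
We give short, elementary proofs of two theorems of Cornwell on traveling pulses in skew-gradient reaction-diffusion systems. The first bounds the number of real, nonnegative eigenvalues of the linearization from below by the Maslov index of the pulse. The second says that the index counts all unstable eigenvalues in a FitzHugh-Nagumo system. We write the index as the difference between the numbers of negative eigenvalues of two symmetric matrices. The first theorem then follows from the continuity of matrix eigenvalues, and the second from one energy inequality. No homotopy theory, spectral flow or Evans function is used. The argument also settles the sign of the index and the contribution of the zero eigenvalue.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
For a scalar reaction-diffusion equation, the number of unstable eigenvalues of a steady state can be read off from its graph. The Maslov index carries this part of Sturm-Liouville theory over to systems with a symplectic structure. Cornwell \cite{Cor} showed that it applies to traveling pulses of skew-gradient systems, even though the linearization about such a pulse is not self-adjoint. Our purpose is to derive the two main theorems of \cite{Cor} from linear algebra and integration by parts.

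We consider
\begin{equation}\label{pde}
u_t=u_{xx}+QSf(u),\qquad u\in\bbR^n,
\end{equation}
where $f=\nabla F$ with $F\in C^2(\bbR^n)$, the matrix $S$ is positive and diagonal, and $Q$ is diagonal with entries $\pm1$. Let $\hat u(z)$, $z=x-ct$, be a traveling pulse tending to the equilibrium $0$ as $z\to\pm\infty$, and let $\varphi$ be the corresponding homoclinic orbit. The speed $c$ may be any real number. As in \cite{Cor}, we assume that
\begin{equation}\label{rest}
\text{all eigenvalues of }QSf'(0)\text{ have negative real part.}
\end{equation}
The linearization about the pulse is the operator
\[
L=\partial_z^2+c\partial_z+QSf'(\hat u)
\]
on bounded, uniformly continuous functions. It is classical that, under \eqref{rest}, the spectrum of $L$ in $\{\re\lambda\ge0\}$ consists of finitely many eigenvalues of finite algebraic multiplicity \cite{Henry,AGJ}. Let $\Mor(L)$ be the number of real, positive eigenvalues, counted with algebraic multiplicity. The first result (Theorem \ref{bound}) contains the inequalities
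\[
-\Mor(L)\le\Maslov\le\Mor(L)+\dim\ker L .
\]
The second (Theorem \ref{exact}) says that, for FitzHugh-Nagumo pulses, $-\Maslov$ is the number of all nonzero eigenvalues with $\re\lambda\ge0$. These are Theorems 4.1 and 5.1 of \cite{Cor}, whose numbering we take from the 2017 preprint. The statements printed there need two corrections, which concern the eigenvalue $0$ and an overall sign. Remarks \ref{zero} and \ref{signrem} explain why.

Skew-gradient systems were introduced by Yanagida \cite{Yan}, and Chen and Hu studied their standing pulses with the Maslov index of a homoclinic orbit \cite{CH07,CH14}. Cornwell and Jones carried the index over to traveling pulses \cite{CJ17} and computed it for fast FitzHugh-Nagumo pulses \cite{CJ18}. The proof in \cite{Cor} uses the Maslov box of \cite{HLS}. It needs the homotopy invariance of the index, the continuity of the stable and unstable bundles at infinity, an analysis for large $\lambda$, and a theorem of \cite{CH07} allowing the reference plane to be moved. The exact count takes three further arguments: a resolvent estimate for realness, a crossing form calculation for monotonicity, and derivatives of the Evans function for multiplicity. Later treatments, of fronts in \cite{Xing} and of standing pulses in \cite{LXY}, rest on spectral flow formulas such as that of Hu and Portaluri \cite{HP}.

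We keep the two deformations of the box, one in $z$ and one in $\lambda$, but carry them out among symmetric matrices of a fixed size. The number of negative eigenvalues of a matrix does not depend on the path leading to it, so there is no homotopy invariance to prove. The matrices come from Morse's method of broken solutions \cite{Milnor}, and a Lyapunov matrix makes that method work on the whole line for indefinite $Q$. The idea that a Maslov index is a difference of Morse indices is old; see, for instance, \cite{Vit}. The reading of real eigenvalues as zeros of eigenvalue curves of a self-adjoint pencil is developed in \cite{KM}. Apart from the spectral fact quoted above and Lyapunov's matrix theorem, we use only elementary analysis.

In \S2 we put the eigenvalue equation in symmetric form. In \S3 we recall the Maslov index and express it through matrices. The lower bound is proved in \S4 and the exact count in \S5.

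\section{The Eigenvalue Equation and Its Symmetry}
With $p'=Sq$, the equation $Lp=\lambda p$ becomes
\begin{equation}\label{system}
\begin{pmatrix}p\\q\end{pmatrix}'=A(\lambda,z)\begin{pmatrix}p\\q\end{pmatrix},\qquad
A(\lambda,z)=\begin{pmatrix}0&S\\ \lambda S^{-1}-Qf'(\hat u)&-cI\end{pmatrix}.
\end{equation}
For $\lambda=0$, let $E^u(z)$ and $E^s(z)$ be the spaces of values at $z$ of the real solutions that tend to $0$ at $-\infty$ and at $+\infty$, respectively. Let $E^u(-\infty)$ and $E^s(\infty)$ be the unstable and stable subspaces of the limiting constant matrix. We write $\ip{\cdot}{\cdot}$ for the standard inner product, linear in its first argument. The symplectic form of \cite{Cor} on $\bbR^{2n}$ is
\[
\omega\big((p,q),(\tilde p,\tilde q)\big)=\ip{Qp}{\tilde q}-\ip{Qq}{\tilde p}.
\]

We remove the drift by the usual substitution $p=e^{-cz/2}S^{1/2}y$, also made in \cite{HLS,Cor,Xing}. It gives
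\begin{equation}\label{gauge}
(L-\lambda)p=e^{-cz/2}S^{1/2}\big(y''-(W+\lambda)y\big),\qquad
W(z)=\frac{c^2}{4}I-QS^{1/2}f'(\hat u(z))S^{1/2}.
\end{equation}
The potential $W$ is continuous, it has a limit $W_\infty$ as $z\to\pm\infty$, and $QW$ is symmetric. The two sets of variables are related by
\begin{equation}\label{T}
(p,q)=e^{-cz/2}\,T(y,y'),\qquad T(\xi,\eta)=\big(S^{1/2}\xi,\;S^{-1/2}(\eta-\tfrac c2\xi)\big),
\end{equation}
and the constant map $T$ preserves $\omega$.

By \eqref{rest}, the eigenvalues of $G=W_\infty-\frac{c^2}4I$ have positive real part. Lyapunov's theorem therefore provides a real, positive definite matrix $P$ with $PG+G^TP=I$. Put $\ip{\xi}{\eta}_P=\ip{P\xi}{\eta}$. Then $\re\ip{W_\infty\xi}{\xi}_P=\frac{c^2}{4}|\xi|_P^2+\frac12|\xi|^2$. Hence there are constants $k>|c|/2$ and $R,K>0$ such that, for all $\xi\in\bbC^n$,
\begin{equation}\label{lyap}
\re\ip{W(z)\xi}{\xi}_P\ge
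\begin{cases}
k^2|\xi|_P^2,&|z|\ge R,\\
(k^2-K)|\xi|_P^2,&|z|<R.
\end{cases}
\end{equation}
The next lemma shows that the substitution respects the boundary conditions.

\begin{lemma}\label{tails}
Let $\re\lambda\ge0$ and $y''=(W+\lambda)y$. Near either end of the line the following are equivalent:
\textup{(i)} $p$ is bounded;
\textup{(ii)} $(p,q)\to0$;
\textup{(iii)} $y$ is of class $H^1$;
\textup{(iv)} $y$, $y'$ and $y''$ are $O(e^{-k|z|})$.
The same holds with $W_\infty$ in place of $W$.
\end{lemma}

\begin{proof}
We treat $+\infty$; the other end is symmetric. Since $k>|c|/2$, (iv) implies the other conditions, and each of them implies that $\rho=|y|_P$ is $o(e^{kz})$. Where $z\ge R$ and $\rho>0$,
\[
\rho\rho''+(\rho')^2=|y'|_P^2+\re\ip{y''}{y}_P\ge(\rho')^2+k^2\rho^2,
\]
so $\rho''\ge k^2\rho$. For $\delta>0$, the function $\rho-\rho(R)e^{-k(z-R)}-\delta e^{kz}$ is negative at $R$ and for large $z$. It has no positive maximum in between, since its second derivative would be positive there. Letting $\delta\to0$ gives $y=O(e^{-kz})$. The equation gives the same bound for $y''$, and Taylor's formula on $[z,z+1]$ gives it for $y'$.
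\end{proof}

For $\re\lambda\ge0$ we may thus identify $\ker(L-\lambda)$ with the space of $H^1$ solutions of $y''=(W+\lambda)y$. On this space we define the \emph{Krein form}
\begin{equation}\label{krein}
\kappa_\lambda(y)=\int_\bbR\ip{Qy}{y}\,dz=\int_\bbR e^{cz}\ip{QS^{-1}p}{p}\,dz .
\end{equation}

\section{The Maslov Index}
For a quadratic form, $n_+$ and $n_-$ denote the indices of inertia, and $\sign=n_+-n_-$. Fix $\tau\in\bbR$ such that
\begin{equation}\label{tau}
E^u(-\infty)\cap E^s(t)=\{0\}\quad\text{for all }t\ge\tau,
\end{equation}
as is true of every large $\tau$. A \emph{crossing} is a point $s\le\tau$ with $E^u(s)\cap E^s(\tau)\ne\{0\}$. The crossing form of Robbin and Salamon \cite{RS93} assigns to a vector $\zeta$ in this intersection the number $\omega(\zeta,Y'(s))$, where $Y(z)\in E^u(z)$ is any curve with $Y(s)=\zeta$. Taking for $Y$ a solution of \eqref{system}, it reads
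\[
\Gamma_s(\zeta)=\omega\big(\zeta,A(0,s)\zeta\big).
\]
A crossing is \emph{regular} if $\Gamma_s$ is nondegenerate. The following definition is that of \cite[\S3]{Cor}. Here as there, it presupposes that the crossings are regular.

\begin{define}\label{maslovdef}
The \textbf{Maslov index} of the pulse is
\[
\Maslov=\sum_{s<\tau}\sign\Gamma_s+n_+(\Gamma_\tau),
\]
where $s$ runs over the crossings.
\end{define}

After translating the pulse and enlarging $R$, we may assume that $\tau=0$.

\subsection{Reduction to a Matrix}
Call a bounded, measurable, real matrix function $U$ \emph{admissible} if $QU$ is symmetric and \eqref{lyap} holds with $U$ in place of $W$. Call it \emph{coercive} if, moreover, the first bound in \eqref{lyap} holds for all $z$. Thus $W+\lambda$ is admissible for $\lambda\ge0$ and coercive for $\lambda\ge K$, and $W_\infty$ is coercive. On $X=H^1(\bbR,\bbR^n)$ consider the symmetric form
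\[
b_U(y,w)=\int_\bbR\big(\ip{Qy'}{w'}+\ip{QUy}{w}\big)\,dz .
\]
Its kernel consists of the $H^2$ solutions of $y''=Uy$.

Divide $[-R,R]$ into intervals of length $h$, with $Kh^2\le\frac12$. Let $X_0\subset X$ be the closed subspace of functions vanishing at the endpoints of all these intervals. It has finite codimension, and its elements satisfy $\int_{-R}^R|y|_P^2\le h^2\int_\bbR|y'|_P^2$. For admissible $U$ and $y\in X_0$ we therefore have
\begin{equation}\label{coercive}
b_U(y,QPy)=\int_\bbR\big(|y'|_P^2+\ip{Uy}{y}_P\big)\,dz\ge\int_\bbR\big(\tfrac12|y'|_P^2+k^2|y|_P^2\big)\,dz .
\end{equation}
If $U$ is coercive, this holds for every $y\in X$, and so $\ker b_U=\{0\}$.

With respect to $X=X_0\oplus X_0^\perp$, represent $b_U$ by a bounded self-adjoint operator
$\left(\begin{smallmatrix}B&C\\C^*&D\end{smallmatrix}\right)$.
Since $QPy\in X_0$ for $y\in X_0$, \eqref{coercive} gives $\|By\|\ge\delta\|y\|$ for some $\delta>0$. Being self-adjoint, $B$ is invertible. Define
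\[
M(U)=D-C^*B^{-1}C,\qquad N(U)=n_-\big(M(U)\big).
\]
Then $M(U)$ is a symmetric matrix on the fixed finite-dimensional space $X_0^\perp$, and it depends continuously on $U\in L^\infty$. Parts (i) and (ii) of the following lemma are the familiar crossing rules for symmetric matrices (cf. \cite{RS95}).

\begin{lemma}\label{inertia}
Let $U_r$ be a path of admissible potentials, continuous in $L^\infty$. Write $b_r=b_{U_r}$ and $d=\dim\ker b_{r_0}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $r$ near $r_0$ we have $0\le N(U_r)-N(U_{r_0})\le d$. In particular, $N$ is constant along a path with trivial kernels.
\item Suppose that $b_r$ is differentiable in norm at $r_0$, and let $\beta$ be the restriction of its derivative to $\ker b_{r_0}$. For small $\pm(r-r_0)>0$,
\[
n_\mp(\beta)\le N(U_r)-N(U_{r_0})\le d-n_\pm(\beta).
\]
If $\beta$ is nondegenerate, these bounds agree and $\ker b_r=\{0\}$ for such $r$.
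\item $N(U)=N(W_\infty)$ for every coercive $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in X_0^\perp$ put $y_\xi=\xi-B^{-1}C\xi$. The block operator sends $y_\xi$ to $M\xi\in X_0^\perp$. Hence $\xi\mapsto y_\xi$ maps $\ker M$ isomorphically onto the kernel of the form. Part (i) follows, because the nonzero eigenvalues of $M(U_{r_0})$ keep their signs for nearby $r$. Part (iii) follows from (i), because the coercive potentials form a convex set.

For (ii), differentiate the identity $\ip{M\xi}{\xi}_X=b_r(y_\xi,y_\xi)$ at $r_0$. When $\xi\in\ker M(U_{r_0})$, the terms containing the derivative of $y_\xi$ vanish. So $\beta$ is also the derivative of $M$, restricted to its kernel. Take $\theta=r-r_0>0$; the other side follows by reversing the path. Let $Z_\pm$ be the positive and negative spectral subspaces of $M(U_{r_0})$. Choose subspaces $Z_\pm^0$ of its kernel, of dimensions $n_\pm(\beta)$, on which $\pm\beta$ is positive definite. On $Z_\pm\oplus Z_\pm^0$, the form $\pm M(U_r)$ has diagonal blocks bounded below by $\delta$ and $\delta\theta$ for some $\delta>0$, and its off-diagonal block is $O(\theta)$. It is therefore positive definite for small $\theta$. Thus
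\[
n_\pm\big(M(U_r)\big)\ge\dim Z_\pm+n_\pm(\beta).
\]
Since $\dim X_0^\perp=\dim Z_++\dim Z_-+d$, all assertions of (ii) follow.
\end{proof}

\subsection{Splicing the Potential}
We now pass from $W_\infty$ to $W$ along a path whose kernels are the intersections counted in Definition \ref{maslovdef}.

\begin{prop}\label{formula}
$\Maslov=N(W_\infty)-N(W)$.
\end{prop}

\begin{proof}
For $-\infty\le s\le0\le t\le\infty$, cut the segment $[s,t]$ out of $W$ and join the two remaining pieces:
\[
W_{s,t}(z)=\begin{cases}W(z+s),&z<0,\\ W(z+t),&z\ge0,\end{cases}
\qquad\text{where }W(\pm\infty)=W_\infty .
\]
These potentials are admissible and depend continuously on $(s,t)$ in $L^\infty$. We have $W_{0,0}=W$ and $W_{-\infty,\infty}=W_\infty$. An $H^2$ solution of $y''=W_{s,t}y$ consists of two translated half-line solutions with the same Cauchy data at $0$. By Lemma \ref{tails} and \eqref{T}, the map $y\mapsto\zeta=T(y(0),y'(0))$ is therefore an isomorphism
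\[
\ker b_{W_{s,t}}\cong E^u(s)\cap E^s(t).
\]
For $s=-\infty$ these kernels are trivial, by \eqref{tau} if $t<\infty$ and by coercivity if $t=\infty$. Hence $N(W_{-\infty,0})=N(W_\infty)$.

Now fix $t=0$ and write $b_s=b_{W_{s,0}}$. The part of $b_s(y,w)$ that depends on $s$ is
\[
\int_{-\infty}^s\ip{QW(z)y(z-s)}{w(z-s)}\,dz .
\]
For smooth, compactly supported $y$ and $w$, its derivative in $s$ is
\[
\dot b_s(y,w)=\ip{QW(s)y(0)}{w(0)}-\int_{-\infty}^0\big(\ip{QW(z+s)y'}{w}+\ip{QW(z+s)y}{w'}\big)\,dz .
\]
The right side is a bounded form on $X$, norm continuous in $s$. Integrating in $s$ and using density, we see that $b_s$ is $C^1$ in norm, with this derivative.

Let $y=w\in\ker b_s$. Then $W(z+s)y=y''$ for $z<0$, so the last integrand is $\ip{Qy'}{y'}'$. With all values taken at $z=0^-$, we get
\[
\dot b_s(y,y)=\ip{Qy}{y''}-\ip{Qy'}{y'}=\omega\big(T(y,y'),T(y',y'')\big)=\Gamma_s(\zeta).
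\]
The last equality holds because $A(0,s)\zeta=T(y',y'')-\frac c2\zeta$, by \eqref{T}.

The crossings form a closed subset of $[-\infty,0]$ that omits $-\infty$. They are isolated by Lemma \ref{inertia}(ii), so there are finitely many. By the same lemma, $N(W_{s,0})$ is constant between crossings. It changes by $-\sign\Gamma_s$ as $s$ increases through a crossing $s<0$, and by $-n_+(\Gamma_0)$ on arrival at $s=0$. Adding these changes gives $N(W)-N(W_\infty)=-\Maslov$.
\end{proof}

From here on the index enters only through Proposition \ref{formula}, whose right side makes sense whether or not the crossings are regular.

\section{The Lower Bound}
For $\lambda\ge0$ let $d_\lambda=\dim\ker(L-\lambda)$, and recall the form $\kappa_\lambda$ from \eqref{krein}.

\begin{theorem}\label{bound}
Under assumption \eqref{rest},
\begin{equation}\label{ineq}
n_-(\kappa_0)-\Mor(L)\le\Maslov\le\Mor(L)+d_0-n_+(\kappa_0).
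\end{equation}
In particular, $|\Maslov|$ is at most the number of real, nonnegative eigenvalues of $L$, counted with multiplicity. If $\kappa_0$ is positive definite, then $|\Maslov|\le\Mor(L)$. If $\kappa_\lambda$ is positive definite at every eigenvalue $\lambda\ge0$, then
\begin{equation}\label{equality}
-\Maslov=\sum_{\lambda>0}d_\lambda .
\end{equation}
\end{theorem}

\begin{proof}
The potential $W+\lambda$ is coercive for $\lambda\ge K$. So no such $\lambda$ is an eigenvalue, and Proposition \ref{formula} and Lemma \ref{inertia}(iii) give
\[
\Maslov=N(W+K)-N(W).
\]
Apply Lemma \ref{inertia} to the path $W+\lambda$, $0\le\lambda\le K$. The kernel at $\lambda$ has dimension $d_\lambda$, and the derivative of the form on it is $\kappa_\lambda$. Thus $N(W+\lambda)$ is constant between eigenvalues. On leaving $\lambda=0$ it increases by an amount between $n_-(\kappa_0)$ and $d_0-n_+(\kappa_0)$. At an eigenvalue $\lambda>0$, both one-sided limits lie between $N(W+\lambda)$ and $N(W+\lambda)+d_\lambda$, so the jump is at most $d_\lambda$ in absolute value. The jump equals $-d_\lambda$ if $\kappa_\lambda$ is positive definite. Summing, and using $\sum_{\lambda>0}d_\lambda\le\Mor(L)$, proves \eqref{ineq} and \eqref{equality}.
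\end{proof}

\begin{rem}\label{zero}
Theorem 4.1 of \cite{Cor} is printed as $|\Maslov|\le\Mor(L)$, with only positive eigenvalues counted. The final estimate in its proof, however, includes $\lambda=0$, and Theorem \ref{bound} contains that estimate. The eigenvalue $0$ cannot be left out in general. Replacing $(Q,F)$ by $(-Q,-F)$ leaves \eqref{pde} and $L$ unchanged but reverses $\omega$. By Definition \ref{maslovdef}, the index becomes $d_0-\Maslov$. For the pulses of Theorem \ref{exact} below, this number is $\Mor(L)+d_0$, and $d_0\ge1$ because $L\hat u'=0$. So the upper bound in \eqref{ineq} is attained and exceeds $\Mor(L)$.
\end{rem}

\section{The Exact Count for a FitzHugh-Nagumo System}
Consider
\begin{equation}\label{fhn}
u_t=u_{xx}+g(u)-v,\qquad v_t=v_{xx}+\eps(u-\gamma v),
\end{equation}
where $g(u)=u(1-u)(u-a)$, $0<a<\frac12$ and $\eps,\gamma>0$. This is \eqref{pde} with $Q=\diag(1,-1)$, $S=\diag(1,\eps)$ and $f=(g(u)-v,\,\gamma v-u)$. The matrix $QSf'(0)$ has trace $-a-\eps\gamma$ and determinant $\eps(1+a\gamma)$, so \eqref{rest} holds. Let $L_\eps$ be the linearization about a pulse of speed $c$. We assume that
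\begin{equation}\label{small}
\sqrt\eps\le m:=\frac{c^2}4+\eps\gamma .
\end{equation}
This is weaker than the condition $\eps<c^4/16$ in \cite[Theorem 5.2]{Cor}. It holds for the fast pulses when $\eps$ is small, since their speed tends to $\sqrt2\,(a-\frac12)\ne0$ as $\eps\to0$ \cite{CJ18}.

\begin{theorem}\label{exact}
Under \eqref{small}, every eigenvalue of $L_\eps$ with $\re\lambda\ge0$ is real, and its algebraic and geometric multiplicities are equal. Moreover, counting with multiplicity,
\[
-\Maslov=\Mor(L_\eps)=\#\{\lambda\in\sigma(L_\eps):\re\lambda\ge0,\ \lambda\ne0\}.
\]
\end{theorem}

Realness, multiplicity and the direction of the $\lambda$-crossings all follow from the positivity of $\kappa_\lambda$. The estimate below is essentially the one used for real $\lambda$ in \cite[Theorem 5.2]{Cor}. Applying it to complex $\lambda$ is a standard device for block operators that are self-adjoint in an indefinite inner product; see \cite{BPT} and the references there.

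\begin{proof}
Let $\re\lambda\ge0$, and let $p$ be an eigenfunction, corresponding to $y=(y_1,y_2)$. The second row of $y''=(W+\lambda)y$ is
\[
-y_2''+(m+\lambda)y_2=\sqrt\eps\,y_1 .
\]
Multiply by $\bar y_2$, integrate, and take real parts. With $L^2$ norms, we obtain
\[
\|y_2'\|^2+m\|y_2\|^2\le\sqrt\eps\,\|y_1\|\,\|y_2\|\le m\|y_1\|\,\|y_2\| .
\]
If $y_2\ne0$, then $\|y_2'\|>0$, and so $\|y_2\|<\|y_1\|$. If $y_2=0$, the same is true because $y\neq0$. Hence
\begin{equation}\label{positive}
\kappa_\lambda(y)=\|y_1\|^2-\|y_2\|^2>0 .
\end{equation}

Suppose that $w$, $w'$ and $w''$ are $O(e^{|cz|/2})$. By Lemma \ref{tails}(iv) we may integrate by parts twice, and the symmetry of $QW$ gives
\[
\int_\bbR\ip{Q(w''-Ww)}{y}\,dz=\int_\bbR\ip{Qw}{y''-Wy}\,dz=\bar\lambda\int_\bbR\ip{Qw}{y}\,dz .
\]
The choice $w=y$ yields $(\lambda-\bar\lambda)\kappa_\lambda(y)=0$, so $\lambda$ is real. If the two multiplicities of $\lambda$ differed, we could choose the eigenfunction $p$ in the form $(L_\eps-\lambda)\tilde p$, with $\tilde p$, $\tilde p'$ and $\tilde p''$ bounded. By \eqref{gauge}, the function $w=e^{cz/2}S^{-1/2}\tilde p$ would satisfy $w''-Ww=\lambda w+y$. The same identity would then give $\kappa_\lambda(y)=0$, contradicting \eqref{positive}.

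Finally, \eqref{positive} shows that \eqref{equality} applies. By what we have just proved, its right side counts every nonzero eigenvalue with $\re\lambda\ge0$ according to its algebraic multiplicity.
\end{proof}

\begin{rem}\label{signrem}
Theorem 5.1 of \cite{Cor} is printed without the minus sign and without the exclusion of $\lambda=0$. The exclusion is needed because $0$ is always an eigenvalue. The sign is forced by the conventions of \cite{Cor}, which we have kept. Indeed, it is shown there that $\Maslov$ and the index along the $\lambda$-side of the box add up to zero, and that the $\lambda$-crossings are positive. The sign has no effect on the stability theorem of \cite{CJ18}, where the index of the fast pulse is found to be zero.
\end{rem}

\end{document}
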